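\documentclass[11pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\gv}{gv}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Taut foliations with any Godbillon--Vey number]{Constructing taut foliations of hyperbolic 3--manifolds with any Godbillon--Vey number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a closed oriented hyperbolic $3$--manifold $M$ with positive first Betti number, we show that every real number is the Godbillon--Vey number of a smooth taut foliation of $M$. When $M$ fibers over the circle, these foliations can be chosen minimal and $C^0$--close to the fibration. Minimal foliations with every Godbillon--Vey number also exist on each of infinitely many hyperbolic integer homology spheres of volume less than $2.83$. As a consequence, hyperbolic volume does not bound the Godbillon--Vey numbers of taut foliations, which answers a question of Calegari.
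\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A smooth cooriented foliation $\FF$ of a closed oriented $3$--manifold $M$ has a Godbillon--Vey number $\gv(\FF)\in\R$ \cite{GV71}. Thurston showed that this number takes every real value on foliations of $S^3$ \cite{Thu72}. Those foliations have Reeb components, however, and one expects taut foliations to be much more constrained by the manifold that carries them. For instance, the Euler class of a taut foliation is bounded by the Thurston norm \cite{Thu86}. Moreover, for the stable foliation of the geodesic flow of a hyperbolic surface, the Godbillon--Vey number is a universal multiple of the volume of the unit tangent bundle.

\smallskip
In his 2002 problem list, Calegari asked whether the Godbillon--Vey numbers of the taut foliations of a hyperbolic $3$--manifold are uniformly bounded in terms of its volume \cite[Question 10.6]{Cal03}. Our main theorem shows that they are not. On a single manifold they can take every value, and this happens whenever the first Betti number is positive. Throughout, \emph{smooth} means $C^\infty$ and foliations are cooriented.

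\begin{theorem}\label{thm:main}
Let $M$ be a closed oriented hyperbolic $3$--manifold with $b_1(M)>0$. Then for every $r\in\R$ there is a smooth taut foliation $\FF$ of $M$ with $\gv(\FF)=r$.
\end{theorem}

We deduce Theorem~\ref{thm:main} from a local statement, which does not involve hyperbolic geometry. Recall that a foliation is \emph{minimal} if all of its leaves are dense. A subsurface $\Sigma$ of a leaf has \emph{trivial holonomy} if the holonomy germ of every loop in $\Sigma$ is the identity. The $C^0$ topology on foliations is the topology of uniform convergence of their tangent plane fields.

\begin{theorem}\label{thm:local}
Let $\FF$ be a smooth foliation of a closed oriented $3$--manifold. Suppose that some leaf contains a compact connected subsurface $\Sigma$ of genus at least two with trivial holonomy. Then for every $r\in\R$, every $C^0$--neighborhood of $\FF$ contains a smooth foliation $\FF'$ with $\gv(\FF')=r$. We can choose $\FF'$ to agree with $\FF$ outside any given neighborhood of $\Sigma$, to be taut if $\FF$ is taut, and to be minimal if $\FF$ is minimal.
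\end{theorem}

The bound on the genus is sharp; see Remark~\ref{rmk:sharp}. The proof of Theorem~\ref{thm:local} has two steps. We first spin the leaves near $\Sigma$ along a nonseparating curve, which produces leaves of infinite genus. These have room for a foliated product over a surface of any genus, and we then insert one with the required Godbillon--Vey number.

\smallskip
The foliations that we build for Theorem~\ref{thm:main} have compact leaves, so one might still hope for a bound that applies to minimal foliations. The next theorem rules this out as well.

\begin{theorem}\label{thm:fibered}
Let $M$ be a closed oriented $3$--manifold that fibers over the circle with fiber of genus at least two. Then for every $r\in\R$, every $C^0$--neighborhood of the foliation by fibers contains a smooth minimal foliation $\FF$ with $\gv(\FF)=r$.
\end{theorem}

\begin{remark}[Connections to the literature]
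The Godbillon--Vey class of the group of circle diffeomorphisms is known to be unbounded, and it varies continuously on foliated circle bundles; see \cite{Ghy87,Ghy89}. Those foliations are taut, but they live on Seifert fibered spaces. By work of Thurston and Mather, every real number is also realized by a foliated product over \emph{some} closed surface (Theorem~\ref{thm:TM}). This is our only source of nonzero Godbillon--Vey numbers. Our task is to fit all of these products into one prescribed manifold while keeping the foliation taut or minimal.

The operations that we use have a long history. Spinning appears in \cite{Thu86,Gab83}. Here it serves as a geometric form of the displacement trick of Mather \cite{Mat71} and Burago--Ivanov--Polterovich \cite{BIP08}, which trades many commutators for two. The use of handles in a leaf to absorb holonomy is due to Gabai \cite{Gab83}. Compact leaves of higher genus were removed by perturbation in work of Bonatti--Firmo \cite{BF94}, and Meigniez made foliations minimal by local modifications in dimensions at least four \cite{Mei17}.
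\end{remark}

\subsection*{Applications}
\subsubsection*{Finite covers}
Every closed hyperbolic $3$--manifold has a finite cover that fibers over the circle \cite{Ago13}. Theorem~\ref{thm:fibered} therefore applies in every commensurability class.

\begin{corollary}
Every closed hyperbolic $3$--manifold has a finite oriented cover on which every real number is the Godbillon--Vey number of a smooth minimal foliation.
\end{corollary}

\subsubsection*{Dehn fillings and homology spheres}
Positive first Betti number is not necessary for the conclusion of Theorem~\ref{thm:main}. Roberts showed that the Dehn fillings of a hyperbolic fibered knot exterior along slopes near the slope of the fiber carry taut foliations \cite{Rob01}. When the genus is large enough, we construct smooth minimal foliations of these fillings to which Theorem~\ref{thm:local} applies.

\begin{theorem}\label{thm:filling}
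Let $N$ be a compact oriented $3$--manifold that fibers over the circle, with fiber a surface of genus at least five with one boundary component. Then for every slope $s$ sufficiently close to the boundary slope of the fiber, every real number is the Godbillon--Vey number of a smooth minimal foliation of the Dehn filling $N(s)$.
\end{theorem}

\begin{corollary}\label{cor:spheres}
There are infinitely many hyperbolic integer homology spheres of volume less than $2.83$, on each of which every real number is the Godbillon--Vey number of a smooth minimal foliation.
\end{corollary}

We do not know whether the conclusion of Theorem~\ref{thm:main} holds for every hyperbolic rational homology sphere that has a smooth taut foliation.

\section{Background}
\label{sec:background}

In this section we fix our terminology and state the results that we quote. General references are \cite{CC} for foliations and \cite{Ghy89} for the Godbillon--Vey invariant. Manifolds are connected and oriented, and from now on all foliations are smooth.

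\subsection{Taut foliations and the Godbillon--Vey number}\label{sec:taut}

Let $\FF$ be a foliation of a closed $3$--manifold $M$, defined by a nonsingular $1$--form $\alpha$. There is a $1$--form $\eta$ with $d\alpha=\eta\wedge\alpha$, and the \emph{Godbillon--Vey number}
\[
\gv(\FF)=\int_M\eta\wedge d\eta
\]
is independent of the choices of $\alpha$ and $\eta$ \cite{GV71}.

The foliation $\FF$ is \emph{taut} if every leaf meets a closed transversal. A leaf that meets no closed transversal is a compact torus \cite{Nov65,Goo75}. Hence a foliation without torus leaves is taut, and in particular a minimal foliation is taut. Conversely, the leaves of a taut foliation are $\pi_1$--injective \cite{Nov65}, so a taut foliation of a closed hyperbolic manifold has no torus leaves.

By Sullivan \cite{Sul76}, $\FF$ is taut if and only if some closed $2$--form is positive on $T\FF$. It follows that tautness is an open condition in the $C^0$ topology.

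We need the following case of Gabai's existence theorem. In general, his foliation contains a given norm-minimizing surface as a union of leaves, and is smooth except possibly along the torus components of that surface. In a hyperbolic manifold there are no such components.

\begin{theorem}[{\cite[Theorem 5.5]{Gab83}}]\label{thm:gabai}
A closed oriented hyperbolic $3$--manifold with $b_1>0$ has a smooth taut foliation with a compact leaf of genus at least two.
\end{theorem}

\subsection{Blocks}\label{sec:blocks}

Let $\Sigma$ be a compact connected oriented surface, possibly with boundary, and let $J$ be a compact interval with coordinate $t$. A \emph{block} of $\FF$ is an orientation-preserving embedding of $\Sigma\times J$ in $M$ under which $\FF$, with its coorientation, pulls back to the foliation defined by $dt$. We identify a block with its image. Its \emph{genus} is the genus of $\Sigma$, and its \emph{slices} are the surfaces $\Sigma\times\{t\}$. A \emph{handle} is a compact surface of genus one with one boundary component.

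We use two standard facts. First, by Reeb stability, a compact connected subsurface of a leaf that has trivial holonomy is the middle slice of arbitrarily thin blocks. Second, every foliation has a leaf with trivial holonomy \cite{EMT77,Hec77}.

\subsection{Foliated products}\label{sec:products}

A \emph{foliated product} $\PP$ over $\Sigma$ is a foliation of $\Sigma\times J$ defined by a form
\[
\alpha_\PP=dt+\beta_t,
\]
where $\beta_t$ is a smooth family of $1$--forms on $\Sigma$ that vanishes for $t$ near $\partial J$. We say that $\PP$ is \emph{horizontal} over a subset of $\Sigma$ if every $\beta_t$ vanishes on that subset. Writing $\dot\beta_t$ for the derivative in $t$, the integrability condition for $\alpha_\PP$ is $d_\Sigma\beta_t=\beta_t\wedge\dot\beta_t$. It gives $d\alpha_\PP=\eta_\PP\wedge\alpha_\PP$ with $\eta_\PP=-\dot\beta_t$. We set
\[
\gv(\PP)=\int_{\Sigma\times J}\eta_\PP\wedge d\eta_\PP .
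\]
When $\Sigma$ is closed, this is the Godbillon--Vey number of the foliation of $\Sigma\times S^1$ obtained by identifying the endpoints of $J$.

Let $G_J$ be the group of smooth diffeomorphisms of $J$ that are the identity near $\partial J$. A foliated product has a holonomy homomorphism $\pi_1(\Sigma)\to G_J$. Conversely, such a homomorphism defines a flat $J$--bundle over $\Sigma$. Since $G_J$ is convex, local fiber coordinates on this bundle can be averaged with a partition of unity on $\Sigma$. The result is a global fiber coordinate, which makes the bundle a foliated product, and which can be prescribed in advance near a closed subset of $\Sigma$. This has two consequences:
\begin{enumerate}
\item A foliated product over a closed surface is isomorphic to one that is horizontal near a given closed disk.
\item A foliated product given near the boundary of a surface $\Sigma$ with connected boundary extends over $\Sigma$, provided that its holonomy extends to a homomorphism $\pi_1(\Sigma)\to G_J$.
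\end{enumerate}

Thurston proved that the Godbillon--Vey number maps the third homotopy group of the classifying space of smooth cooriented codimension one Haefliger structures onto $\R$ \cite{Thu72}. By Mather's theorem \cite{Mat73,Thu74}, the formation of foliated products identifies this homotopy group with the second homology of the discrete group $G_J$. Since second homology classes are represented by closed surfaces, one has the following; see also \cite{Ghy89}.

\begin{theorem}[Thurston, Mather]\label{thm:TM}
For every $r\in\R$ there is a closed oriented surface and a foliated product $\PP$ over it with $\gv(\PP)=r$.
\end{theorem}

The next result is needed only for Dehn fillings.

\begin{theorem}[\cite{BIP08,Tsu08}]\label{thm:commutators}
Every element of $G_J$ is a product of two commutators in $G_J$.
\end{theorem}

\section{Modifying a foliation in a block}
\label{sec:modify}

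For this section, fix a foliation $\FF$ of a closed $3$--manifold $M$ and a block $B=\Sigma\times J$ of $\FF$.

\subsection{Inserting a foliated product}

Let $\PP$ be a foliated product on $\Sigma\times J$ that is horizontal near $\partial\Sigma$. It agrees with $\FF$ near $\partial B$. Hence we obtain a smooth foliation $\FF_\PP$ of $M$ by using $\PP$ inside $B$ and $\FF$ outside. We say that $\PP$ \emph{has a bypass} if it is horizontal near a nonempty compact connected subsurface $\Sigma_0\subset\Sigma$ that contains a collar of $\partial\Sigma$.

\begin{lemma}\label{lem:replace}
We have $\gv(\FF_\PP)=\gv(\FF)+\gv(\PP)$. If $\FF$ is minimal and $\PP$ has a bypass, then $\FF_\PP$ is minimal.
\end{lemma}

\begin{proof}
The support $C$ of the form $\beta=\alpha_\PP-dt$ is a compact subset of $\intr B$. Choose a defining form $\alpha$ for $\FF$ that equals $dt$ near $C$, and choose $\eta$ with $d\alpha=\eta\wedge\alpha$. Near $C$ the form $\eta$ is a multiple of $dt$, so after multiplying it by a cutoff function we may assume that $\eta=0$ near $C$. Then $\alpha'=\alpha+\beta$ defines $\FF_\PP$, and $\eta'=\eta+\eta_\PP$ satisfies $d\alpha'=\eta'\wedge\alpha'$. The forms $\eta$ and $\eta_\PP$ have disjoint supports, and the formula follows.

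For the second statement, let $\Sigma_0$ be as in the definition of a bypass, and set
\[
W=M\ssm\big((\Sigma\ssm\Sigma_0)\times\intr J\big).
\]
The two foliations agree on $W$. Every leaf of $\PP$ is a covering space of $\Sigma$, so it meets $\intr\Sigma_0\times J$. Therefore every leaf of $\FF_\PP$ meets $\intr W$.

Let $L'$ be a leaf of $\FF_\PP$, and let $L$ be the leaf of $\FF$ through a point of $L'\cap\intr W$. The slices of $B$ that lie in $L$ form a locally finite family in the leaf topology. Thus a path in $L$ between two points of $W$ meets only finitely many slices. Since $\Sigma_0$ is connected and contains a collar of $\partial\Sigma$, the path can be rerouted in each of these slices so that it stays in $W$. This shows that $L\cap W\subset L'$. As $L$ is dense, the closure of $L'$ contains $\intr W$. This closure is a union of leaves of $\FF_\PP$, and so it is all of $M$.
\end{proof}

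\begin{lemma}\label{lem:insert}
For every $c\in\R$ there is an integer $k(c)$ with the following property. If $B$ has genus at least $k(c)$, then there are foliated products $\PP$ on $B$, each with a bypass and with $\gv(\PP)=c$, for which $\FF_\PP$ is arbitrarily $C^0$--close to $\FF$.
\end{lemma}

\begin{proof}
After an affine change of coordinate, $J=[-1,1]$. By Theorem~\ref{thm:TM}, there is a foliated product with Godbillon--Vey number $c$ over a closed surface $S$. Let $k(c)$ be the genus of $S$. We may assume that this product is horizontal near a closed disk $D\subset S$.

If $\Sigma$ has genus at least $k(c)$, then $S\ssm\intr D$ has an orientation-preserving embedding in $\intr\Sigma$, and the complement of the image is connected. Transport the foliated product by this embedding and extend it horizontally over the rest of $\Sigma$. The result, defined by a form $dt+\beta_t$, has a bypass and has Godbillon--Vey number $c$.

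For $0<\epsilon\le 1$, let $\PP_\epsilon$ be defined by $dt+\epsilon\beta_{t/\epsilon}$ for $|t|\le\epsilon$ and by $dt$ elsewhere. The map $(x,t)\mapsto(x,\epsilon t)$ carries $\PP_1$ to $\PP_\epsilon$, and it pulls $\eta_{\PP_\epsilon}$ back to $\eta_{\PP_1}$. Hence $\gv(\PP_\epsilon)=c$. Finally, the forms defining $\PP_\epsilon$ converge uniformly to $dt$ as $\epsilon\to0$.
\end{proof}

\subsection{Spinning}\label{sec:spin}

Let $\omega$ be a closed $1$--form on $\Sigma$ that vanishes near $\partial\Sigma$. Let $I$ be an open interval whose closure lies in $\intr J$, and let $v\colon J\to[0,\infty)$ be a smooth function that is positive exactly on $I$. For $\epsilon>0$, the form
\[
dt-\epsilon\,v(t)\,\omega
\]
is integrable, so it defines a foliated product $\PP$. We say that $\FF_\PP$ is obtained by \emph{spinning $B$ along $\omega$ over $I$}. We record three properties of this operation.
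\begin{enumerate}
\item[(S1)] The plane field changes only on $\Sigma\times I$, and $\FF_\PP\to\FF$ in the $C^0$ topology as $\epsilon\to0$.
\item[(S2)] We have $\eta_\PP=\epsilon\,v'(t)\,\omega$, and so $\eta_\PP\wedge d\eta_\PP=0$. By Lemma~\ref{lem:replace}, spinning does not change the Godbillon--Vey number.
\item[(S3)] Since $v$ is smooth and vanishes at the endpoints of $I$, a primitive $u$ of $1/(\epsilon v)$ is a diffeomorphism $I\to\R$. In the coordinate $u$, the foliation on $\Sigma\times I$ is defined by the closed form $du-\omega$. Its leaves therefore have trivial holonomy. Each is a copy of the cover of $\Sigma$ corresponding to the kernel of $[\omega]\colon\pi_1(\Sigma)\to\R$, and each meets every vertical line in a coset of the group of periods of $\omega$.
\end{enumerate}

Given a cooriented simple closed curve $c\subset\intr\Sigma$, we write $\omega_c$ for a closed $1$--form that is supported in a thin annulus about $c$ and has integral $1$ across this annulus. Spinning along one such form creates genus, and spinning along an irrational combination of two creates dense leaves.

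\begin{lemma}\label{lem:genus}
Suppose that $B$ has genus at least two, and let $c\subset\intr\Sigma$ be a nonseparating simple closed curve. Let $\FF_1$ be obtained by spinning $B$ along $\omega_c$. Then $\FF_1$ has blocks of arbitrarily large genus contained in $B$. If $\FF$ is minimal, then so is $\FF_1$.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be the complement of an open annulus containing the support of $\omega_c$. It is connected, so it is a bypass, and the last statement follows from Lemma~\ref{lem:replace}.

By (S3), a leaf $L$ of the foliation on $\Sigma\times I$ has trivial holonomy and is a copy of the connected infinite cyclic cover of $\Sigma$ dual to $c$. The surface $\Sigma_0$ has positive genus, so its interior contains a handle. This handle lifts to infinitely many disjoint handles in $L$. Any finite number of them lie in a compact connected subsurface of $\intr L$, and Reeb stability thickens this subsurface to a block in $B$.
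\end{proof}

\begin{lemma}\label{lem:minimal}
Suppose that $\Sigma$ is a handle and that every leaf of $\FF$ meets $\Sigma\times I$. Let $a,b\subset\intr\Sigma$ be simple closed curves that cross once. Then spinning $B$ along $\omega_a+\sqrt2\,\omega_b$ over $I$ produces a minimal foliation.
\end{lemma}

\begin{proof}
Let $L$ be a leaf of the new foliation. If $L$ missed $\Sigma\times I$, then by (S1) it would be a complete integral surface of $T\FF$, hence a leaf of $\FF$. This contradicts the hypothesis, so every leaf of the new foliation meets $\Sigma\times I$. The group of periods $\Z+\sqrt2\,\Z$ is dense in $\R$, so by (S3) the closure of $L$ contains $\Sigma\times I$. The closure of $L$ thus meets every leaf, and so it equals $M$.
\end{proof}

\section{From blocks to taut foliations and the proof of the main theorem}
\label{sec:main}

We begin with the local statement.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
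Let $\UU$ be an open $C^0$--neighborhood of $\FF$. If $\FF$ is taut, shrink $\UU$ so that all of its members are taut. By Reeb stability, there is a block $B=\Sigma\times J$ inside the given neighborhood of $\Sigma$.

Spin $B$ as in Lemma~\ref{lem:genus}, with $\epsilon$ small enough that the resulting foliation $\FF_1$ lies in $\UU$. By (S2), $\gv(\FF_1)=\gv(\FF)$. Set $c=r-\gv(\FF)$, and choose a block $B_1\subset B$ of $\FF_1$ whose genus is at least $k(c)$. Lemma~\ref{lem:insert} gives a foliated product $\PP$ on $B_1$ such that $\FF'=(\FF_1)_\PP$ lies in $\UU$. By Lemma~\ref{lem:replace},
\[
\gv(\FF')=\gv(\FF_1)+c=r.
\]
Both modifications take place in $B$. If $\FF$ is minimal, then $\FF_1$ is minimal by Lemma~\ref{lem:genus}, and $\FF'$ is minimal because $\PP$ has a bypass.
\end{proof}

\begin{remark}\label{rmk:sharp}
Theorem~\ref{thm:local} fails for genus one. Consider the foliation of $T^2\times S^1$ by tori, which has trivial holonomy. Every $C^0$--close foliation is transverse to the circle factor, and such foliations have Godbillon--Vey number zero by a theorem of Herman \cite{Her77}.
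\end{remark}

The compact leaf provided by Theorem~\ref{thm:gabai} may have nontrivial holonomy. We will thicken it to a block, and to do so smoothly we flatten its holonomy by a change of transverse coordinate. This device is due to Muller and Tsuboi; see \cite{Tsu84}. We include the computation.

\begin{lemma}\label{lem:thicken}
Let $S$ be a compact leaf of a foliation $\FF$ of a closed $3$--manifold $M$. Then $M$ has a smooth foliation with a block $S\times[0,1]$, each of whose leaves is diffeomorphic to a leaf of $\FF$.
\end{lemma}

\begin{proof}
Set $\psi(x)=\exp(-e^{1/x})$ for $x>0$, and $\psi(0)=0$. The function $\psi$ is smooth, all of its derivatives vanish at $0$, and it maps $(0,\infty)$ diffeomorphically onto $(0,e^{-1})$.

Let $h$ be the germ at $0$ of a smooth function with $h(0)=0$ and $h'(0)>0$. Write $h(y)=y\,e^{\kappa(y)}$ with $\kappa$ smooth. For small $x>0$, the number $x'=\psi^{-1}h\psi(x)$ satisfies $e^{1/x'}=e^{1/x}-\kappa(\psi(x))$. Hence
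\begin{equation}\label{eq:flat}
\psi^{-1}h\psi(x)=\frac{x}{1+x\rho(x)},
\qquad\text{where}\quad
\rho(x)=\log\big(1-e^{-1/x}\kappa(\psi(x))\big).
\end{equation}
The function $\rho$ extends smoothly to $x=0$, where it vanishes to infinite order. So $\psi^{-1}h\psi$ extends smoothly by the identity to $x\le0$.

Let $M'$ be the topological manifold obtained by cutting $M$ along $S$ and inserting $S\times[0,1]$, and let $\pi\colon M'\to M$ collapse the inserted intervals. Decompose $M'$ into the surfaces $S\times\{x\}$ and the leaves of $\FF$ other than $S$. We define a smooth structure on $M'$ for which this decomposition is a smooth foliation.

Define a smooth function $\Psi$ by
\[
\Psi(x)=
\begin{cases}
-\psi(-x), & x\le0,\\
0, & 0\le x\le1,\\
\psi(x-1), & x\ge1.
\end{cases}
\]
Cover $S$ by foliated charts $U$ with coordinates $(p,y)\in\R^2\times(-\tfrac13,\tfrac13)$, where $y$ increases along the coorientation and $U\cap S=\{y=0\}$. On $\pi^{-1}(U)$ use the coordinates $(p,x)$, where $y=\Psi(x)$ and $x$ is the second coordinate on $S\times[0,1]$. On $\pi^{-1}(M\ssm S)$ keep the original foliated charts. The two kinds of charts are compatible because $\Psi$ is a local diffeomorphism outside $[0,1]$.

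Near a point of $S$, the transition map between two of the charts $U$ has the form $(p,y)\mapsto(P(p,y),h(y))$, with $h(0)=0$ and $h'(0)>0$. In the new coordinates it becomes
\[
(p,x)\mapsto\big(P(p,\Psi(x)),H(x)\big),
\]
where $H$ is the identity on $[0,1]$ and equals $\Psi^{-1}h\Psi$ outside $[0,1]$. Applying \eqref{eq:flat} to $h(y)$ and to $-h(-y)$ shows that $H$ is smooth. The inverse transition map has the same form, so we have a smooth cooriented foliated atlas.

Finally, $M'$ is homeomorphic to $M$, and homeomorphic smooth $3$--manifolds are diffeomorphic \cite{Moi52,Mun60}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:gabai}, $M$ has a taut foliation with a compact leaf $S$ of genus at least two. Since $M$ is hyperbolic, this foliation has no torus leaves. The foliation given by Lemma~\ref{lem:thicken} then has no torus leaves either, so it is taut. Its leaf $S\times\{\tfrac12\}$ has trivial holonomy, and Theorem~\ref{thm:local} completes the proof.
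\end{proof}

\section{Minimal foliations near a fibration}
\label{sec:fibered}

In this section we prove Theorem~\ref{thm:fibered}. Write
\[
M=S\times[0,1]\big/\big((x,1)\sim(\phi(x),0)\big),
\]
where $S$ is connected and has genus at least two. For $t\in\R/\Z$, let $S_t$ be the fiber at level $t$. Fix an open $C^0$--neighborhood $\UU$ of the foliation by fibers. In Step 1 we find disjoint annular blocks that together meet every fiber. In Step 2 we spin them so that every leaf travels around the circle. In Step 3 we make the foliation minimal and adjust its Godbillon--Vey number.

\subsection*{Step 1}
Let $c_0\subset S$ be a nonseparating simple closed curve. The graph of nonseparating curves on $S$ is connected \cite[Theorem 4.4]{FM12}. So there are nonseparating curves $c_0,c_1,\dots,c_n$, with consecutive curves disjoint, such that $\phi(c_n)$ is isotopic to $c_0$.

We may assume that $S\ssm(c_i\cup c_{i+1})$ is connected for every $i$. Indeed, if it is not, then it has two components, each adjacent to both curves, and one of them has positive genus. In that case we insert between $c_i$ and $c_{i+1}$ a curve that is nonseparating in this component. By going back and forth between two such curves, we may also assume that $n\ge3$.

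Choose closed annular neighborhoods $A_i$ of the $c_i$ such that consecutive annuli are disjoint. After an isotopy of $\phi$, which does not change the fibration, we have $\phi(A_n)=A_0$. For $i\in\Z/n$, let $J_i\subset\R/\Z$ be the closed interval of radius $\frac{2}{3n}$ about $\frac in$. We obtain blocks $B_i=A_i\times J_i$, where $B_0$ is formed from $A_n$ just below level $1$ and from $A_0$ just above level $0$. Only consecutive intervals $J_i$ overlap. Hence the blocks $B_i$ are pairwise disjoint, and for every $t$ the surface
\[
S_t^\circ=\overline{S_t\ssm(B_0\cup\dots\cup B_{n-1})}
\]
is connected.

Let $T$ be a handle in $S\ssm A_1$. Let $K$ and $K'$ be disjoint compact intervals in $J_1$ that meet no other $J_i$, and let $I$ be an open interval with closure in $\intr K$. Then $T\times K$ and $T\times K'$ are blocks, disjoint from each other and from the $B_i$.

\subsection*{Step 2}
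Choose open intervals $I_i$, with closures in $\intr J_i$, that cover $\R/\Z$. Spin each $B_i$ along $\omega_{c_i}$ over $I_i$, using a function $v_i$ and a common parameter $\epsilon$. Call the resulting foliation $\FF_1$. Let $f_i$ be the time $\epsilon$ map of the vector field $v_i\,\partial_t$ on $\R/\Z$. A leaf of $\FF_1$ that enters $B_i$ at level $t$, on the negative side of $c_i$, leaves on the positive side at level $f_i(t)$. Take $\epsilon$ so small that $\FF_1\in\UU$ and each $f_i$ moves points by less than the length of $I$.

We claim that every leaf $L$ of $\FF_1$ meets $T\times I$. Each $S_t^\circ$ lies in a single leaf, and we consider the set
\[
X=\{t\in\R/\Z : S_t^\circ\subset L\}.
\]
It is nonempty, because a leaf that meets $B_i$ also meets $\partial A_i\times J_i$. It is invariant under each $f_i$, because $S_t^\circ$ contains both circles $\partial A_i\times\{t\}$ when $t\in J_i$. Since the $I_i$ cover the circle, there is $\delta>0$ such that every point is moved forward by at least $\delta$ by some $f_i$. Starting from any point of $X$, we can therefore go all the way around the circle within $X$, in steps shorter than $I$. Thus $X$ contains some $t\in I$. For this $t$ we have $T\times\{t\}\subset S_t^\circ\subset L$, which proves the claim.

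\subsection*{Step 3}
Apply Lemma~\ref{lem:minimal} to the block $T\times K$ of $\FF_1$, with a small spinning parameter. We obtain a minimal foliation $\FF_2\in\UU$ for which $T\times K'$ is still a block.

Let $L$ be a leaf of $\FF_2$ with trivial holonomy. Since $L$ is dense, it contains two distinct slices of $T\times K'$. These are disjoint handles, so they lie in a compact connected subsurface of $L$ of genus at least two. Theorem~\ref{thm:local} now gives, for every $r\in\R$, a minimal foliation in $\UU$ with Godbillon--Vey number $r$. This proves Theorem~\ref{thm:fibered}. \qed

\section{Applications to Dehn fillings}
\label{sec:filling}

Here we prove Theorem~\ref{thm:filling} and Corollary~\ref{cor:spheres}. The idea is to write a small rotation of the base circle as a product of diffeomorphisms supported in intervals. Each of these is then realized as holonomy on $\partial N$ by a block of genus two.

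\begin{proof}[Proof of Theorem~\ref{thm:filling}]
Let $\Sigma$ be the fiber of $N$, and let $g\ge5$ be its genus. The filling along $\partial\Sigma$ is covered by Theorem~\ref{thm:fibered}, so we consider only the other slopes.

\smallskip\noindent\textit{The blocks.}
The mapping class group of $\Sigma$ is generated by the Dehn twists about the Humphries curves $c_0,c_1,\dots,c_{2g}$ \cite{Hum79,Waj83}. Here $c_1,\dots,c_{2g}$ is a chain, meaning that consecutive curves cross once and the others are disjoint, and $c_0$ is a boundary component of a regular neighborhood of $c_1\cup c_2\cup c_3$.

Let $Z$ be a regular neighborhood of the chain, formed from annuli about its curves. Its complement is a collar of $\partial\Sigma$. Let $X$ be the union of the annuli about $c_1,\dots,c_4$ and a rectangle that joins them to $\partial\Sigma$ across this collar. Define $Y$ in the same way using $c_7,\dots,c_{10}$ and a disjoint rectangle. Then $X$ and $Y$ are disjoint surfaces of genus two, each with one boundary component, and they meet $\partial\Sigma$ in arcs $a$ and $b$. We may assume that $c_0\subset\intr X$. The twist $\tau$ about $c_5$ is supported away from $Y$. Each of the other generators is supported either in $\intr X$ or away from $X$.

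Write the monodromy as a word of length $m$ in the generators and their inverses. By inserting $\tau\tau^{-1}$, we may assume that at least two letters equal $\tau^{\pm1}$. Then $N$ is obtained by gluing the pieces $\Sigma\times[j-1,j]$ cyclically, using one letter at each integer level of the base circle $\R/m\Z$. In particular, $\partial N=\partial\Sigma\times\R/m\Z$. Let $\lambda$ and $\mu$ be the classes of the two factors.

Call an integer level \emph{special} if its letter is $\tau^{\pm1}$. The fibration contains the following pairwise disjoint blocks:
\begin{itemize}
\item a block $X\times[j+\frac15,j'-\frac15]$ for each pair $j<j'$ of consecutive special levels;
\item a block $Y\times[j-\frac13,j+\frac13]$ for each special level $j$;
\item two blocks $Y\times K$ and $Y\times K'$, where $K$ and $K'$ are disjoint compact intervals in $(\frac13,\frac23)$.
\end{itemize}
We refer to the intervals in the first two items as \emph{$X$--intervals} and \emph{$Y$--intervals}. The blocks in the third item are kept in reserve. Fix an open interval $I$ with closure in $\intr K$.

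\smallskip\noindent\textit{Changing the boundary slope.}
Consider the slope $s$ of the primitive class $p\mu+q\lambda$, where $p\ne0$ and $q>0$. Set $\theta=mp/q$, and let $R(t)=t+\theta$ be the corresponding rotation of $\R/m\Z$. As $s$ approaches the slope of $\lambda$, the number $\theta$ tends to $0$.

Fix a smooth function $\chi$ on $\R/m\Z$ that is supported in the interiors of the $Y$--intervals and equals $1$ on $[j-\frac14,j+\frac14]$ for each special level $j$. Assume that
\[
|\theta|<\tfrac1{20},\qquad |\theta|\max|\chi'|<1,\qquad |\theta|<\operatorname{length}(I).
\]
Then $f_Y(t)=t+\theta\chi(t)$ is a diffeomorphism supported in the interiors of the $Y$--intervals. The diffeomorphism $f_X=R\circ f_Y^{-1}$ is the identity on $[j-\frac14+\theta,\,j+\frac14+\theta]$ for each special level $j$. It is therefore supported in the interiors of the $X$--intervals.

Let $J$ be an $X$--interval. Choose a foliated product over $\partial X$ that is horizontal outside a compact subarc of $\intr a$ and has holonomy $f_X|_J$ along $a$, in the direction of $\lambda$. Pull it back to a collar of $\partial X$. By Theorem~\ref{thm:commutators}, $f_X|_J$ is a product of two commutators. Since $X$ has genus two, the holonomy extends to $\pi_1(X)$, and so the foliated product extends over $X$ (Section~\ref{sec:products}). Replace the fibration on $X\times J$ by this extension. Do this for every $X$--interval, and do the same with $Y$, $b$ and $f_Y$ for every $Y$--interval.

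We obtain a smooth foliation of $N$ which, on a collar of $\partial N$, is the product of a foliation of $\partial N$ with an interval. Let $z$ be the initial point of the arc $b$. The foliation of $\partial N$ is transverse to the circles $\{x\}\times\R/m\Z$, and its return map to $\{z\}\times\R/m\Z$ is $f_X\circ f_Y=R$. A leaf rises by exactly $\theta$ in each turn around $\partial\Sigma$. Hence the leaves are the fibers of a fibration of $\partial N$ by circles in the class $p\mu+q\lambda$. Capping them off with the meridian disks of the filling solid torus gives a smooth foliation $\FF_1$ of $N(s)$.

\smallskip\noindent\textit{Minimality and the Godbillon--Vey number.}
Every leaf of $\FF_1$ meets $\partial N$. This is clear for a leaf that enters the filling solid torus. A leaf that meets a modified block contains a covering space of $X$ or $Y$ in that block, so it meets $a\times J$ or $b\times J$. Any other leaf contains a whole fiber of $N$.

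It follows that every leaf meets $\{z\}\times\R/m\Z$ in a nonempty $R$--invariant set. Since $0<|\theta|<\operatorname{length}(I)$, this set contains a point $(z,t)$ with $t\in I$. As $z\in Y$ and the block $Y\times K$ was not modified, the leaf contains $Y\times\{t\}$.

Choose a handle $T\subset\intr Y$. We have shown that every leaf of $\FF_1$ meets $T\times I$. By Lemma~\ref{lem:minimal}, spinning $T\times K$ gives a minimal foliation $\FF_2$ of $N(s)$. The block $Y\times K'$ has still not been modified, and its middle slice has genus two and trivial holonomy. The result now follows from Theorem~\ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spheres}]
The $(-2,3,7)$--pretzel knot is fibered of genus five, and its exterior $N$ is hyperbolic with volume $2.828\ldots$; see \cite{Hir01,CDW99}. The fillings $N(1/n)$ are integer homology spheres, and the slopes $1/n$ converge to the boundary slope of the fiber. Thus Theorem~\ref{thm:filling} applies to $N(1/n)$ for all large $n$. By Thurston's hyperbolic Dehn surgery theorem \cite{Thu79}, these manifolds are hyperbolic for large $n$, and their volumes converge to that of $N$ while remaining strictly smaller. In particular, infinitely many of them are distinct.
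\end{proof}

\begin{thebibliography}{CDW99}

\bibitem[Ago13]{Ago13}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[BF94]{BF94}
C.~Bonatti and S.~Firmo, \emph{Feuilles compactes d'un feuilletage g\'en\'erique en codimension $1$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 407--462.

\bibitem[BIP08]{BIP08}
D.~Burago, S.~Ivanov and L.~Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Groups of diffeomorphisms, Adv. Stud. Pure Math. \textbf{52} (2008), 221--250.

\bibitem[Cal03]{Cal03}
D.~Calegari, \emph{Problems in foliations and laminations of $3$--manifolds}, Topology and geometry of manifolds, Proc. Sympos. Pure Math. \textbf{71} (2003), 297--335; arXiv:math/0209081.

\bibitem[CC]{CC}
A.~Candel and L.~Conlon, \emph{Foliations I, II}, Grad. Stud. Math. 23 and 60, Amer. Math. Soc., 2000 and 2003.

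\bibitem[CDW99]{CDW99}
P.~Callahan, J.~Dean and J.~Weeks, \emph{The simplest hyperbolic knots}, J. Knot Theory Ramifications \textbf{8} (1999), 279--297.

\bibitem[EMT77]{EMT77}
D.~B.~A. Epstein, K.~Millett and D.~Tischler, \emph{Leaves without holonomy}, J. London Math. Soc. (2) \textbf{16} (1977), 548--552.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[Gab83]{Gab83}
D.~Gabai, \emph{Foliations and the topology of $3$--manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem[Ghy87]{Ghy87}
\'E.~Ghys, \emph{Groupes d'hom\'eomorphismes du cercle et cohomologie born\'ee}, Contemp. Math. \textbf{58}, Part III (1987), 81--106.

\bibitem[Ghy89]{Ghy89}
\'E.~Ghys, \emph{L'invariant de Godbillon--Vey}, S\'eminaire Bourbaki, Exp. 706, Ast\'erisque \textbf{177--178} (1989), 155--181.

\bibitem[Goo75]{Goo75}
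S.~Goodman, \emph{Closed leaves in foliations of codimension one}, Comment. Math. Helv. \textbf{50} (1975), 383--388.

\bibitem[GV71]{GV71}
C.~Godbillon and J.~Vey, \emph{Un invariant des feuilletages de codimension $1$}, C. R. Acad. Sci. Paris S\'er. A--B \textbf{273} (1971).

\bibitem[Hec77]{Hec77}
G.~Hector, \emph{Feuilletages en cylindres}, Geometry and topology (Rio de Janeiro, 1976), Lecture Notes in Math. \textbf{597} (1977), 252--270.

\bibitem[Her77]{Her77}
M.~Herman, \emph{The Godbillon--Vey invariant of foliations by planes of $T^3$}, Geometry and topology (Rio de Janeiro, 1976), Lecture Notes in Math. \textbf{597} (1977), 294--307.

\bibitem[Hir01]{Hir01}
E.~Hironaka, \emph{The Lehmer polynomial and pretzel links}, Canad. Math. Bull. \textbf{44} (2001), 440--451.

\bibitem[Hum79]{Hum79}
S.~Humphries, \emph{Generators for the mapping class group}, Topology of low-dimensional manifolds, Lecture Notes in Math. \textbf{722} (1979), 44--47.

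\bibitem[Mat71]{Mat71}
J.~Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology \textbf{10} (1971), 297--298.

\bibitem[Mat73]{Mat73}
J.~Mather, \emph{Integrability in codimension $1$}, Comment. Math. Helv. \textbf{48} (1973), 195--233.

\bibitem[Mei17]{Mei17}
G.~Meigniez, \emph{Regularization and minimization of codimension-one Haefliger structures}, J. Differential Geom. \textbf{107} (2017), 157--202.

\bibitem[Moi52]{Moi52}
E.~Moise, \emph{Affine structures in $3$--manifolds. V}, Ann. of Math. (2) \textbf{56} (1952), 96--114.

\bibitem[Mun60]{Mun60}
J.~Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. (2) \textbf{72} (1960), 521--554.

\bibitem[Nov65]{Nov65}
S.~P. Novikov, \emph{The topology of foliations}, Trudy Moskov. Mat. Obshch. \textbf{14} (1965), 248--278.

\bibitem[Rob01]{Rob01}
R.~Roberts, \emph{Taut foliations in punctured surface bundles. I, II}, Proc. London Math. Soc. (3) \textbf{82} (2001), 747--768, and \textbf{83} (2001), 443--471.

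\bibitem[Sul76]{Sul76}
D.~Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\bibitem[Thu72]{Thu72}
W.~Thurston, \emph{Noncobordant foliations of $S^3$}, Bull. Amer. Math. Soc. \textbf{78} (1972), 511--514.

\bibitem[Thu74]{Thu74}
W.~Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 304--307.

\bibitem[Thu79]{Thu79}
W.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Thu86]{Thu86}
W.~Thurston, \emph{A norm for the homology of $3$--manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem[Tsu84]{Tsu84}
T.~Tsuboi, \emph{$\Gamma_1$--structures avec une seule feuille}, Ast\'erisque \textbf{116} (1984), 222--234.

\bibitem[Tsu08]{Tsu08}
T.~Tsuboi, \emph{On the uniform perfectness of diffeomorphism groups}, Groups of diffeomorphisms, Adv. Stud. Pure Math. \textbf{52} (2008), 505--524.

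\bibitem[Waj83]{Waj83}
B.~Wajnryb, \emph{A simple presentation for the mapping class group of an orientable surface}, Israel J. Math. \textbf{45} (1983), 157--174.

\end{thebibliography}

\end{document}
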